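# Length regulation of microtubules by molecular motors: exact symmetry, density profiles and length fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an exclusion process on a microtubule (MT) that polymerizes at a constant rate and is depolymerized by motors at its tip. Its stationary state is known exactly, but its growth has been described only phenomenologically. We prove that exchanging the input and depolymerization rates leaves the law of the whole length process unchanged. Throughout the divergent phase we prove the predicted velocities and density profiles, and we determine the scaling limit of the length. This limit is a Brownian motion with an explicit variance, except on the first-order line, where it is not Gaussian. At generic points of the critical line the limit is a reflected Brownian motion.

## 1 Introduction

Cells control the lengths of their microtubules partly through molecular motors. The kinesin Kip3, for example, walks to the plus end and removes tubulin there [1]. Lattice models of this feedback were proposed in [2,3].

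These models are variants of the totally asymmetric simple exclusion process (TASEP) with open boundaries [4], in which the number of sites is itself random. Similar processes describe fungal growth [5] and queues with excluded volume [6,7]. A related moving-boundary problem is that of an impurity in the TASEP [8].

We study the model without bulk exchange of motors [2,9]. A configuration is a word $\tau_1\cdots\tau_L$ with $L\ge0$, where $1$ is a motor and $0$ a hole. The rates are as follows, with $\lambda,\gamma,\delta>0$:

- A motor hops to an empty right neighbour at rate $1$.
- A motor enters an empty first site at rate $\lambda$.
- An empty site is appended at rate $\gamma$.
- An occupied last site is removed at rate $\delta$.

Let $N(t)$ count the polymerization events up to time $t$. Put $D=N-L$ and $K=N-\#\{\text{holes}\}$. Then $D$ increases by one at each depolymerization, and $K$ at each input. We write $J(\rho)=\rho(1-\rho)$.

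Melbinger, Reese and Frey [2] used mean-field theory and an extremal current principle to find three phases (EX, MC and IN) and the threshold for growth,
$$\gamma_c=J\big(\min\{\lambda,\delta,\tfrac12\}\big).$$
Arita, Lück and Santen [9] proved that
$$F(\tau_1\cdots\tau_L)=\gamma^L\langle W|X_{\tau_1}\cdots X_{\tau_L}|V\rangle,\qquad F(\emptyset)=1, \tag{1}$$
is a stationary measure, normalizable for $\gamma<\gamma_c$. Here $X_1X_0=X_1+X_0$, $\lambda\langle W|X_0=\langle W|$ and $\delta X_1|V\rangle=|V\rangle$. For $\gamma>\gamma_c$ they predicted the density profiles by a phenomenological argument supported by simulations. To our knowledge these predictions have not been proved, and the length fluctuations for $\gamma\ge\gamma_c$ have not been determined.

Section 2 gives an exact symmetry that holds at all times. Section 3 treats the whole divergent phase, Section 4 the critical line, and Section 5 the questions left open. The proofs are in the appendices.

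## 2 Exact symmetry

The stationary length distribution obtained from (1) is symmetric in $\lambda$ and $\delta$. The particle–hole symmetry of the open TASEP does not extend to the MT dynamics, because only one end moves. Nevertheless the following holds.

**Theorem 1.** *For an MT started from $\emptyset$, the law of $(N(t),L(t))_{t\ge0}$ is invariant under $\lambda\leftrightarrow\delta$.*

The proof, in Appendix A, uses linear maps $T_0,T_1,\dots$ on formal sums of words. With $p=\delta/\lambda$, $\bar p=1-p$ and $\bar\delta=1-\delta$, they are defined by $T_k\emptyset=\emptyset$ and
$$\begin{aligned}
T_0(\tau0)&=(T_0\tau)0,\qquad T_0(\tau1)=p\,(T_0\tau)1+\bar p\,(T_1\tau)0,\\
T_k(\tau y)&=\delta\,(T_{k+y-1}\tau)1+\bar\delta\,(T_{k+y}\tau)0\qquad(k\ge1,\ y\in\{0,1\}).
\end{aligned}\tag{2}$$
The map $T_0$ transforms the model with rates $(\lambda,\delta)$ into the model with rates $(\delta,\lambda)$.

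Theorem 1 is related in spirit to the interchangeability of queues [10] and to parameter symmetries of half-space last passage percolation [11,12]. Intertwining maps for other exclusion processes appear in [13,14].

## 3 Divergent phase

Define
$$\mu=\max\{1-\sqrt\gamma,0\},\qquad m=\min\{\lambda,\delta,\mu\},$$
$$v=\frac{\gamma}{1-m}-m,\qquad \sigma^2=\frac{\gamma}{1-m}+m,\qquad \kappa(m)=m\Big(1-\frac{\gamma}{(1-m)^2}\Big).$$
For $\gamma>\gamma_c$ we have $v>0$ and $m<\frac12$. Put
$$\rho_\ell=\min\{\lambda,\tfrac12\},\qquad \rho_r=\max\Big\{1-\frac\gamma{1-m},0\Big\}.$$
If $\rho_\ell\ge\rho_r$, let $\rho(x)$ be the rarefaction wave $\max\{\rho_r,\min\{\rho_\ell,\frac{1-x}2\}\}$. Otherwise let $\rho(x)$ be the shock that jumps from $\rho_\ell$ to $\rho_r$ at $x=1-\rho_\ell-\rho_r$.

**Theorem 2.** *Let $\gamma>\gamma_c$. For every initial configuration and all $0\le x_1<x_2<v$, almost surely as $t\to\infty$,*
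$$\frac{L(t)}t\to v,\qquad \frac1t\int_0^t\tau_{L(s)}(s)\,ds\to\frac{\gamma-v}{\delta},\qquad \frac1t\sum_{x_1t<j\le x_2t}\tau_j(t)\to\int_{x_1}^{x_2}\rho(x)\,dx .$$

We say that a process $X$ has *scaling limit* $Y$ if $X(nt)/\sqrt n$ converges in law to $Y(t)$ as $n\to\infty$, in the locally uniform topology. Below, $B,B_1,B_2$ are independent standard Brownian motions.

**Theorem 3.** *Let $\gamma>\gamma_c$, with any initial configuration. Unless $\lambda=\delta<\mu$, the scaling limit of $L(t)-vt$ is $\sigma B(t)$. If $\lambda=\delta<\mu$, it is*
$$\frac{\sqrt\gamma}{1-m}B(t)+\sqrt{\kappa(m)}\,\max_{0\le s\le t}\big[B_1(s)+B_2(t)-B_2(s)\big]. \tag{3}$$

These theorems are proved in Appendices B–D. We now describe what they say in each subphase.

### 3.1 EX phase

Here $m=\delta<\min\{\lambda,\mu\}$, and the tip density equals $\rho_r$. Theorem 2 gives the four profiles predicted in [9]:

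- EX-I for $\rho_r<\lambda<\frac12$;
- EX-II for $\rho_r<\frac12<\lambda$;
- EX-III for $\rho_r>\frac12$ and $\lambda>1-\rho_r$;
- EX-IV for $\lambda<\min\{\rho_r,1-\rho_r\}$.

The variance is $\sigma^2=\delta+\gamma/(1-\delta)$. All fluctuations of order $\sqrt t$ are generated near the tip.

### 3.2 MC phase

Here $m=\mu$. For $\frac14<\gamma\le1$ we obtain the profiles MC-I and MC-II, with $v=2\sqrt\gamma-1$ and
$$\sigma^2=1,$$
whatever the three rates are. For $\gamma>1$ the tip outruns the motors. The density then vanishes on $1<x<\gamma$, and $v=\sigma^2=\gamma$.

### 3.3 IN phase

Here $m=\lambda<\min\{\delta,\mu\}$. The shock position $1-\rho_\ell-\rho_r$ equals $v$, so the profile is flat. The variance $\sigma^2=\lambda+\gamma/(1-\lambda)$ includes input noise transported from the minus end.

### 3.4 Boundary between the IN and EX phases

For $\lambda=\delta<\mu$ the two ends compete, which produces the maximum in (3). At a fixed time this maximum has the law of the top eigenvalue of a $2\times2$ GUE matrix [15].

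By Pitman's theorem [16], the process (3) has the law of $\sqrt{\sigma^2-\kappa/2}\,B+\sqrt{\kappa/2}\,R$. Here $\kappa=\kappa(m)$, and $R$ is an independent three-dimensional Bessel process. The limit is therefore not Gaussian, and its mean is $2\sqrt{\kappa t/\pi}$.

## 4 Critical line

For fixed $\gamma<\frac14$, the boundary of the convergent phase consists of two half-lines in the $\lambda$–$\delta$ plane. The next result covers both, apart from their common endpoint.

**Theorem 4.** *Let $\gamma=\gamma_c<\frac14$ and $\lambda\ne\delta$. For an MT started from $\emptyset$, the scaling limit of $L(t)$ is $\sqrt{2\min\{\lambda,\delta\}}\;|B(t)|$.*

The proof is in Appendix E. The measure (1) is not normalizable here, but it still bounds the distribution at every finite time. For the exclusive queueing process, growth on the critical line was studied numerically in [6].

## 5 Discussions

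Theorem 2 establishes the phase diagram proposed in [2,9]. Theorems 1, 3 and 4 give dynamical information beyond the stationary state and hydrodynamics.

One consequence concerns effective descriptions of the length. Treating depolymerization as an independent Poisson process would give the variance $\gamma+(\gamma-v)$. The true value $\sigma^2$ is larger by $2\gamma m/(1-m)$, because each new site delays the motors behind it. An effective master equation of this type is used in [2] for the model with bulk exchange, and it would be interesting to find the corresponding correction there.

We have not determined the scaling limit for $\gamma=\gamma_c$ when $\lambda=\delta<\frac12$ or $\min\{\lambda,\delta\}=\frac12$. In the remaining critical case, $\gamma=\frac14$ with $\lambda,\delta>\frac12$, the partition function in [9] stays finite, so a stationary distribution exists.

## Appendix A. Proof of the symmetry

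Let $\mathcal M_\lambda$ be the forward generator of input and hopping at fixed length. Let $\Pi$ project onto words ending in $1$, and put $\Delta_k=T_k\mathcal M_\lambda-\mathcal M_\delta T_k$. We claim that
$$\begin{aligned}
\Delta_0(\tau0)&=0,\qquad \Delta_0(\tau1)=\delta\bar p\,[(T_1\tau)0-(T_0\tau)1],\\
\Delta_k(\tau y)&=\delta\bar\delta\,[(T_{k+y}\tau)0-(T_{k+y-1}\tau)1]\qquad(k\ge1).
\end{aligned}\tag{4}$$
For words of length one this follows directly from $\lambda p=\delta$.

For longer words, $\mathcal M(\tau xy)=(\mathcal M(\tau x))y+h(\tau xy)$, where $h(\tau10)=\tau01-\tau10$ and $h$ vanishes on other endings. Hence $\Delta_k(\tau xy)$ is a sum of two terms:

- Term I is the recursion (2) for the last letter, with $T$ replaced by $\Delta$ on its right side. It is known by induction.
- Term II is $(T_kh-hT_k)(\tau xy)$.

The table lists their coefficients of the endings $(11,01,10,00)$, with $t_j=T_j\tau$ and $i=k+x+y$.

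| $k,\ xy$ | I | II |
|---|---|---|
| $0,\ 00$ | $0$ | $0$ |
| $0,\ 10$ | $\delta\bar p(0,0,-t_0,t_1)$ | $\delta\bar p(0,0,t_0,-t_1)$ |
| $0,\ 01$ | $\delta\bar p\bar\delta(0,0,-t_0,t_1)$ | $\delta\bar p(0,-t_0,t_0,0)$ |
| $0,\ 11$ | $\delta\bar p(-pt_0,pt_1,-\bar\delta t_1,\bar\delta t_2)$ | $\delta\bar p(0,-t_1,t_1,0)$ |
| $1,\ 00$ | $\delta\bar\delta^2(0,0,-t_0,t_1)$ | $\delta\bar\delta(0,-t_0,t_0,0)$ |
| $1,\ 10$ | $\delta(-\delta\bar pt_0,\delta\bar pt_1,-\bar\delta^2t_1,\bar\delta^2t_2)$ | $\delta((\delta-p)t_0,-\bar pt_1,\bar\delta t_1,0)$ |
| all others | $\delta\bar\delta(-\delta t_{i-2},\delta t_{i-1},-\bar\delta t_{i-1},\bar\delta t_i)$ | $\delta\bar\delta(0,-t_{i-1},t_{i-1},0)$ |

In each row, I + II equals the right side of (4) expanded by (2). This proves (4). Its first line says that
$$T_0(\mathcal M_\lambda-\delta\Pi)=(\mathcal M_\delta-\lambda\Pi)T_0 .$$

Let $A_+$ append a $0$. Let $A_-$ delete a final $1$ and annihilate all other words. By (2), $T_0A_+=A_+T_0$ and $\delta T_0A_-=\lambda A_-T_0$.

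Consider a prescribed sequence of tip events at prescribed times. Its probability density is obtained by applying to $\emptyset$ a product of factors $\gamma A_+$, $\delta A_-$ and $e^{s(\mathcal M_\lambda-\delta\Pi-\gamma)}$, and then summing the coefficients. The map $T_0$ preserves the sum of coefficients and fixes $\emptyset$. Commuting it through the product exchanges $\lambda$ and $\delta$, which proves Theorem 1. ∎

## Appendix B. Paths and stationary systems

We adapt the variational coupling and backward paths of the TASEP [17]. We also use the ideas behind Burke's theorem [18] and the transport of fluctuations along characteristics [19]. This appendix does not assume $\gamma>\gamma_c$.

### B.1 Paths

Label the holes present by $K+1,\dots,N$ from left to right. Let $H_j$ be $D$ plus the number of motors to the right of hole $j$. Then hole $j$ occupies site $j-H_j$. Set $H_j=j$ for $j\le K$, and $H_*=D$.

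The dynamics is generated by independent Poisson clocks:

- At a ring of clock $j$ (rate 1), if hole $j$ is present, $H_j\to\min\{H_j+1,H_{j-1}\}$.
- At a ring of clock $*$ (rate $\delta$), $D\to\min\{D+1,H_N\}$.
- At a jump of $N$, a hole is created with $H_N=D$.
- At a ring of the input clock, $K\to K+1$ if $K<N$ and $H_{K+1}=K$.

A *path* $\pi$ is a piecewise constant trajectory in $\mathbb Z\cup\{*\}$. At any time $s$ it may increase its label or step from $N(s)$ to $*$. It may step from $*$ to $j$ at the instant when hole $j$ is created. Its *cost* is the number of rings it meets, a stay from $s$ to $s'$ counting the rings of that clock in $(s,s']$. A *bulk path* avoids $*$.

**(P1)** Along a path that visits only $*$ and holes that are present, $H_\pi$ increases by at most the cost. Indeed, no step increases $H_\pi$, and a ring adds at most one.

Let $V$ be an upper bound for the starting value plus the running cost. For a bulk path, presence is automatic if $V+2\le\pi\le N$ throughout, since the hole visited then never reaches site 1.

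**(P2)** Call a ring *blocked* if it changes nothing. The *backward path* from a present hole, or from $*$, is traced back in time as follows. From $j$, step to $j-1$ at the last blocked ring, or to $*$ on reaching the creation time of $j$. From $*$, step to $N$ at the last blocked ring. Stop at time $0$ or at a point $(K(u),u)$. Along this path, read forward in time, $H_\pi$ increases by exactly the cost.

**(P3)** Take two systems with $K(0)\le K'(0)$, where every input ring of the first is also one of the second. Suppose that $t$ is the first time with $K>K'$, and put $k=K'(t)$. Then the following is impossible: the backward path of the second system from $(k+1,t-)$ is a bulk path starting at some $(K'(u),u)$, it uses only clocks common to both systems, and its labels are at most the $N$ of the first system.

To see this, note that its holes would be present in the first system, where $H_{K'(u)+1}(u)\le K(u)\le K'(u)$. Then (P1) and (P2) give $H'_{k+1}\ge H_{k+1}=k$ at time $t-$. So the input at time $t$ would succeed in both systems.

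### B.2 Bulk estimates

Times lie in $[0,n]$ and labels in $[-Cn,Cn]$. The constants $c,C>0$ may change from line to line. We write *w.o.p.* for "with probability $1-O(n^{-A})$ for every $A$". By the Borel–Cantelli lemma, such statements hold almost surely for all large integers $n$. Put $E=n^{0.34}$.

We use Chernoff bounds freely. In particular, w.o.p. all increments of length $h\le Cn$ of the Poisson processes and random walks below are within $n^{0.01}\sqrt{1+h}$ of their means.

Let $Q$ be the least cost of a bulk path between two points whose labels differ by $j\ge0$ and whose times differ by $t\ge0$. Define
$$\varphi_\rho(j,t)=\rho t-\frac{\rho j}{1-\rho},\qquad q(j,t)=\sup_{0\le\rho<1}\varphi_\rho(j,t)=(\sqrt t-\sqrt j)_+^2,$$
$$d(\rho)=\varphi_\rho(\gamma,1)=\gamma-\frac{\gamma-J(\rho)}{1-\rho}.$$
The function $d$ increases strictly on $[0,\mu]$ and decreases strictly on $[\mu,1)$.

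**Lemma 1.** *Fix $\rho_0<1$ and $\theta_0>0$. W.o.p., for all pairs of points, $Q\ge\varphi_\rho(j,t)-E$ for all $\rho\in[0,\rho_0]$, and $Q\le q(j,t)+E$ if $j\ge\theta_0t$.*

*Proof.* The variable $Q$ is the output of $M=j+1$ initially empty queues in series with an infinite supply. So $P(Q\ge i)=P(G\le t)$, where $G$ is the exponential last passage time of an $i\times M$ rectangle. By [20], $G$ has the law of the top eigenvalue of a complex Wishart matrix.

Theorem 2 of [21], with $\beta=2$ and $\varepsilon=y(i\vee M)^{-1/2}(i\wedge M)^{-1/6}$, gives
$$P\big(|\sqrt G-\sqrt i-\sqrt M|>2y\,(i\wedge M)^{-1/6}\big)\le Ce^{-y/C}\qquad(1\le y\le\sqrt{i\vee M}).$$
Suppose $t\ge E/4$ and $\theta_0t\le j\le t$. Take $y=n^{0.001}$ and $i=\lfloor q\pm E/4\rfloor$, the minus sign being needed only if $q\ge E/2$. Since $|\sqrt i-\sqrt q|\ge cE/\sqrt i\gg yi^{-1/6}$, we get $|Q-q|\le E/2$ w.o.p. A union bound covers all integer times, and monotonicity covers real times.

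For $t<E/4$ both claims follow from the Poisson bounds. The other slopes follow because $Q$ is nonincreasing in the final label, once $\theta_0$ is decreased so that $q(\theta_0,1)>\rho_0$. ∎

Fix $\rho\in[0,1)$ and put $\theta=(1-\rho)^2$. Call $w=\theta t-j$ the *lag* and $e=Q-\varphi_\rho$ the *excess*. We have $\varphi_{\rho+h}-\varphi_\rho=hw/\theta+O(h^2j)$, and $\varphi_\rho$ is tangent to $q$ at slope $\theta$. Lemma 1 with $h=cw/(t+j)$ therefore gives
$$e\ge \frac{cw^2}{t+j}-E\quad(w\ge0\text{ or }\rho>0),\qquad e\le \frac{Cw^2}{t}+E\quad(|w|\le\theta t/2). \tag{5}$$

**Lemma 2.** *W.o.p. the following holds for all $u<t$ and all curves $\Gamma$ on $[u,t]$ with*
$$|\Gamma(s')-\Gamma(s)-\theta(s'-s)|\le2n^{0.2}\sqrt{1+|s'-s|}.$$
*With $g(s)=\min\{s-u,t-s\}$, there is a bulk path satisfying*
$$|\pi(s)-\Gamma(s)|\le n^{0.19}\sqrt{g(s)}+n^{0.42},$$
*whose cost up to each time $s$ is at most $\varphi_\rho(\pi(s)-\pi(u),s-u)+n^{0.45}$.*

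*Proof.* If $t-u<n^{0.41}$, take a constant path. Otherwise divide $[u,t]$ into $O(n^{0.03}\log n)$ intervals of length $h\asymp\max\{n^{0.41},n^{-0.03}g(s)\}$. Join the successive points $(\lfloor\Gamma(s_i)\rfloor,s_i)$ by optimal paths. Each piece has lag $O(n^{0.2}\sqrt h)=o(h)$, and hence excess $O(n^{0.4})$.

Cut a piece at any point. The two excesses add up and each is at least $-E$, so each is $O(n^{0.4})$. By (5), both lags are at most $Cn^{0.2}\sqrt h$. Their sum is $O(n^{0.2}\sqrt h)$, so both are of that order in absolute value. This bounds $|\pi-\Gamma|$. Summing the excesses bounds the cost. ∎

### B.3 The stationary plus end

Let $0<\beta\le\mu$ and $\rho=1-\gamma/(1-\beta)$, so that $\rho\ge\mu$. The *plus system* extends infinitely far to the left, has depolymerization rate $\beta$, and starts from the Bernoulli($\rho$) measure. Write $D^\beta$ for its depolymerization count. When $\beta\le\delta$ we couple it to the MT by using the same $N$, the same hole clocks and a thinning of clock $*$.

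**Lemma 3.** *$D^\beta$ is a Poisson process of rate $d(\beta)=\beta\rho$. The pair $\big(N(t)-\gamma t,\ D^\beta(t)-\varphi_\beta(N(t),t)\big)$ has scaling limit $(\sqrt\gamma B,\sqrt{\kappa(\beta)}B_2)$.*

*Proof.* View the system from the tip, and reverse each transition with respect to the Bernoulli measure. Motors then hop left at rate 1, an occupied site is appended at rate $\beta\rho$, and an empty last site is removed at rate $\gamma/(1-\rho)=1-\beta$.

The difference between the forward and reversed hopping rates telescopes. Tested against a local function, it equals $\rho-\tau_L$. The difference of the total rates is thus
$$\rho-\tau_L+\gamma+\beta\tau_L-\beta\rho-(1-\beta)(1-\tau_L)=0 .$$
Hence the measure is stationary, and the dynamics just described is its time reversal. The appending events form a Poisson process independent of the initial state of the reversal. So $D^\beta$ is Poisson, and its past is independent of the present configuration.

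Put $\Psi(t)=D^\beta(t)-\varphi_\rho(N(t),t)$, which has mean zero. For $j=N(t)-k$,
$$H_j(t)-\varphi_\rho(j,t)=\Psi(t)+S_t(k),$$
where $S_t$ is a random walk with centred geometric steps. The walk $S_n$ is independent of $D^\beta$ on $[0,n]$.

Fix $s\in[0,1)$. Apply Lemma 2 on $[sn,n]$ to $\Gamma(t)=N(sn)-n^{0.7}+\theta(t-sn)$. Since $\theta\le\gamma$, the path stays below $N$. Then (P1) gives
$$\Psi(n)+S_n\big(\lfloor(\gamma-\theta)(1-s)n\rfloor\big)\le\Psi(sn)+o(\sqrt n).$$

After centring and scaling, the triple $(N,D^\beta,S_n)$ is tight with Brownian marginal limits. In any subsequential limit both sides of the inequality have mean zero, so they are equal. The limit of $\Psi$ is therefore a Brownian motion, possibly degenerate, that is independent of the limit of $D^\beta$.

It follows that $(N,D^\beta)$ has a jointly Brownian limit with covariance $-\frac{1-\rho}{\rho}\beta\rho=-\beta\gamma/(1-\beta)$ per unit time. Hence $D^\beta+\beta N/(1-\beta)$ is asymptotically independent of $N$. Its variance is $\beta\rho-\beta^2\gamma/(1-\beta)^2=\kappa(\beta)$. ∎

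**Lemma 4.** *Let $\delta<\mu$. W.o.p. every backward path from $*$ in the plus system with $\beta=\delta$ visits $*$ in each time interval of length $CE$. Moreover, w.o.p. and uniformly in the initial state of the MT,*
$$D(t)-D(s)\le D^\delta(t)-D^\delta(s)+n^{0.35}\quad\text{whenever } L\ge n^{0.35}\text{ on }[s,t]. \tag{6}$$

*Proof.* For an excursion from $*$ during $[s,s']$, (P2) and Lemma 1 give
$$D^\delta(s')-D^\delta(s)\ge\varphi_\mu(N(s')-N(s),s'-s)-E .$$
Since $d(\delta)<d(\mu)$, this forces $s'-s=O(E)$.

An initial piece starting at $(j,0)$ obeys the same inequality with $s=0$ and $2E$ in place of $E$. Indeed, $\rho>\mu$ implies that w.o.p. $H_j(0)\ge|j|\mu/(1-\mu)-E$ for all $j\le0$. Together with $H_j(0)\le D^\delta(n)$, this also ensures $|j|\le Cn$.

For (6), take the backward path from $(*,t)$, and use in the MT its part after its first visit to $*$ in $[s,t]$. Each hole visited was created at a site $\ge n^{0.35}$ at most $CE$ earlier. It has moved $O(E)$ sites, so it is still present. Now apply (P1). The omitted time interval contributes $O(E)$. ∎

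### B.4 The stationary minus end

For $0<\alpha<\frac12$, the *minus system* is the TASEP on the half-line with input rate $\alpha$, started from its stationary Bernoulli($\alpha$) measure. Its input count $K^\alpha$ may start from any integer, which fixes the labels of the holes. The variance in the next lemma agrees with the value found for long finite systems in [22].

**Lemma 5.** *$K^\alpha(t)-J(\alpha)t$ has scaling limit $\sqrt{J(\alpha)(1-2\alpha)}\,B_1$, and $K^\alpha(t)/t\to J(\alpha)$ almost surely.*

*Proof.* Take $K^\alpha(0)=0$. Put $\bar K(t)=K^\alpha(t)-J(\alpha)t$, $\theta=(1-\alpha)^2$ and $b=\theta-J(\alpha)$. For $j=K^\alpha(t)+k$,
$$H_j(t)-\varphi_\alpha(j,t)=\frac{\bar K(t)}{1-\alpha}-S_t(k), \tag{7}$$
where $S_t$ is a centred random walk with step variance $\alpha/(1-\alpha)^2$.

For integers $s<t$, apply Lemma 2 to $\Gamma(s')=K^\alpha(s)+n^{0.7}+\theta(s'-s)$. Along the path,
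$$\pi-V\ge n^{0.7}+(1-2\alpha)(s'-s)-O(n^{0.69}),$$
so (P1) applies. With $Z=\bar K(t)-\bar K(s)$ it gives $Z\le(1-\alpha)S_t(k)+Cn^{0.45}$ for some $k=b(t-s)-Z+O(n^{0.7})$. In particular $Z\le Cn^{0.51}$. Treating $Z\ge-n^{0.7}$ and $Z<-n^{0.7}$ separately, we obtain w.o.p.
$$\bar K(t)-\bar K(s)\le(1-\alpha)S_t(\lfloor b(t-s)\rfloor)+Cn^{0.45}. \tag{8}$$

The two random terms in (8) have mean zero and second moments $O(n^2)$. Their difference therefore has $L^1$ norm $O(n^{0.45})$. Take $t=n$ and let $s$ run over a grid of spacing $n^{0.96}$. The sum of these differences in absolute value is then $o(\sqrt n)$ in probability.

By (8), $\bar K$ rises by $O(n^{0.49})$ over any interval of length at most $n^{0.96}$. Comparing with both neighbouring grid points, we conclude that
$$\bar K(n)-\bar K(s)=(1-\alpha)S_n(\lfloor b(n-s)\rfloor)+o(\sqrt n)$$
uniformly in $s$, in probability. Donsker's theorem gives the limit, with variance $\alpha b=J(\alpha)(1-2\alpha)$. Finally, $K^\alpha(t)/t$ converges almost surely by the ergodic theorem, and the limit must be $J(\alpha)$. ∎

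## Appendix C. Proof of the density profiles

We prove Theorem 2. Note that $d(\rho_r)=d(m)=\gamma-v$ and $\mu\le\rho_r<1-m$. For $\theta>0$ define
$$f_-(\theta)=\max_{0\le\rho\le\rho_\ell}\varphi_\rho(\theta,1),\qquad f_+(\theta)=\max_{\rho_r\le\rho<1}\varphi_\rho(\theta,1),\qquad f=\min\{f_-,f_+\}.$$
Put $J_0=\min\{J(\rho_\ell),J(\rho_r\vee\frac12)\}$. Then $J_0<\gamma$, and $f(\theta)<\theta$ exactly when $\theta>J_0$. We show that almost surely
$$\frac{K(t)}t\to J_0,\qquad \frac{D(t)}t\to d(m),\qquad \frac{H_{\lfloor\theta t\rfloor}(t)}t\to f(\theta)\quad(J_0<\theta<\gamma). \tag{9}$$

**Lower bounds.** Let $k_*=\liminf K(t)/t$ and $d_*=\liminf D(t)/t$. Consider the last bulk piece of the backward path from a present hole $(j,t)$. Lemma 1 gives
$$H_j(t)\ge\varphi_\rho(j,t)-o(t) \tag{10}$$
in each of the following cases:

1. The piece starts at $(K(u),u)$, and $J(\rho)\le k_*$.
2. It starts at $(N(s),s)$, and $d(\rho)\le d_*$.
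3. It starts at time $0$.

*Claim A. If $d(\rho)\le\min\{d_*,d(m)\}$, then $k_*\ge\min\{J(\rho),J(\rho_\ell)\}$.*

The hypothesis implies $J(\rho)<\gamma$. Take positive rationals $\alpha<\rho_\ell$ and $\varepsilon$ with $J(\alpha)+\varepsilon<J(\rho)$. Run a minus system with $K^\alpha(0)=-k$, using the hole clocks of the MT and a thinning of its input clock.

The event that $K^\alpha(t)\le-k/2+(J(\alpha)+\varepsilon)t$ for all $t$ has probability tending to one as $k\to\infty$. So almost surely it occurs for arbitrarily large $k$. For such $k$, a first time $t$ with $K^\alpha>K$ would be large and would satisfy $K(t)\le(J(\alpha)+\varepsilon)t$.

The hole $j=K(t)+1$ would then be present, with $\varphi_\rho(j,t)\ge j+ct$. Since $H_j\le j$, (10) excludes a last bulk piece starting at the tip or at time $0$. A start at $(K(u),u)$ is excluded by (P3). Hence $K\ge K^\alpha$ forever, and Lemma 5 proves the claim.

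*Claim B. If $0\le\alpha\le m$ and $J(\alpha)\le k_*$, then $d_*\ge d(\alpha)$.*

This is trivial for $\alpha=0$. Otherwise let $s$ be the earliest time at which the backward path from $(*,t)$ is at $*$. Cases 1 and 3 give $D(s)\ge d(\alpha)s-o(t)$. By (P1) in the plus system, the rest of the path costs at least $D^\alpha(t)-D^\alpha(s)=d(\alpha)(t-s)+o(t)$. This proves the claim.

Now let $\alpha$ be the largest number in $[0,m]$ with $J(\alpha)\le k_*$, and suppose $\alpha<m$. Since $\alpha<\frac12$ and $J(\alpha)<\gamma$, the formula for $d$ gives $d(1-\alpha')\le d(\alpha)$ for $\alpha'$ slightly above $\alpha$. Claims B and A then give $k_*\ge J(\alpha')$, a contradiction. Thus $\alpha=m$, so $d_*\ge d(m)$.

Claim A now applies to every $\rho\ge\rho_r$, and gives $k_*\ge J_0$. Case 2 of (10) is available for all $\rho\ge\rho_r$. Case 1 is available either for all $\rho\le\rho_\ell$ or for all $\rho\ge\rho_r$. Hence $H_{\lfloor\theta t\rfloor}(t)\ge f(\theta)t-o(t)$ whenever this hole is present.

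**Upper bounds at the ends.** First suppose $J(\rho_\ell)<\gamma$. While $L>M$, the first $M$ sites evolve as an open TASEP with rates $(\lambda,1)$ whose exit is sometimes blocked. Under the basic coupling, the unblocked system has at least as many inputs. Its stationary current tends to $J(\rho_\ell)$ as $M\to\infty$ [4], so it is below $\gamma$ for large $M$.

Starting with $h$ holes, the number of holes therefore stays above $M$ forever, with probability tending to one as $h\to\infty$, uniformly in the configuration. Arbitrarily large numbers of holes are reached almost surely. The strong Markov property, followed by $M\to\infty$, gives
$$\limsup K(t)/t\le J(\rho_\ell)\qquad\text{if }J(\rho_\ell)<\gamma. \tag{11}$$

Next suppose $m=\delta<\mu$, and start from length $L_0$. Apply (6) successively on $[0,L_0]$ and on the intervals $[2^{i-1}L_0,2^iL_0]$, with $n$ the right endpoint. By induction,
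$$L(t)\ge L_0+vt-C(L_0+t)^{0.51}\quad\text{for all }t,$$
with probability tending to one as $L_0\to\infty$. The strong Markov property gives $\limsup D(t)/t\le d(m)$ in this case.

**Upper bounds in the bulk.** Take a segment of positive slope from $(\theta',s')$ to $(\theta,1)$ inside $\{j<\gamma s\}$. Suppose that $H_{\lfloor\theta't\rfloor}(s't)\le V't+o(t)$, where
$$V'<\theta'\qquad\text{and}\qquad V'':=V'+q(\theta-\theta',1-s')<\theta .$$
Divide the segment into a large fixed number of equal pieces, scale by $t$, and join the endpoints by optimal paths. By Lemma 1, the condition $V+2\le\pi\le N$ holds along the resulting path for large $t$. Hence $H_{\lfloor\theta t\rfloor}(t)\le V''t+o(t)$. We use this in two ways.

If $J(\rho_\ell)<\theta<\gamma$, follow the line of slope $(1-\rho_\ell)^2$ back from $(\theta,1)$ to the ray $j=J(\rho_\ell)s$, $s\ge0$. If it misses the ray, use the segment from the origin. Move the starting point slightly into the region $J(\rho_\ell)s<j<\gamma s$, and bound the starting value by $K$ using (11). This gives the upper bound $f_-(\theta)$.

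Since $D\le H_j$, letting $\theta\uparrow\gamma$ gives $\limsup D(t)/t\le d(\rho_\ell\wedge\mu)$. This argument applies when $m=\lambda$ or $m=\mu$, and the bound is then $d(m)$. So $D(t)/t\to d(m)$ in all cases.

If $f_+(\theta)<\theta<\gamma$, follow the line of slope $(1-\rho_r)^2$ back to the ray $j=\gamma s$, $s>0$. If it misses the ray, start from a point of the ray near the origin. A hole created at time $s't$ has $H\le(d(m)s'+\varepsilon)t+o(t)$ at time $(s'+\varepsilon)t$. Starting there with small $\varepsilon$ gives the upper bound $f_+(\theta)$.

In particular, the holes with $J_0<\theta<\gamma$ are present for large $t$. This completes the proof of (9).

**The profile.** Hole $\lfloor\theta t\rfloor$ sits at $xt+o(t)$, where $x=\theta-f(\theta)$ runs from $0$ to $v$. If $\rho$ is the optimizer defining $f(\theta)$, then $dx/d\theta=1/(1-\rho)$. So the motor density at $x$ is $\rho$.

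For $\rho_\ell\ge\rho_r$, the optimizer is $1-\sqrt\theta$ restricted to $[\rho_r,\rho_\ell]$, and $x=1-2\rho$ where the restriction is inactive. For $\rho_\ell<\rho_r$, concavity in $\rho$ gives $f=\min\{\varphi_{\rho_\ell},\varphi_{\rho_r}\}$, and the two branches cross at $x=1-\rho_\ell-\rho_r$.

Finally, $D(t)-\delta\int_0^t\tau_L\,ds$ is a martingale with unit jumps and bounded jump rate. It is therefore $o(t)$, which gives the tip density. ∎

## Appendix D. Proof of the fluctuation limits

We prove Theorem 3. Error terms are now in probability, uniformly on $[0,n]$. With $U(t)=D(t)-\varphi_m(N(t),t)$ we have
$$L(t)-vt=\frac{N(t)-\gamma t}{1-m}-U(t). \tag{12}$$
Write $\theta=(1-m)^2$, $J=J(m)$ and $\bar K(t)=K(t)-Jt$. Put
$$U_+(t)=D^\beta(t)-\varphi_m(N(t),t),\qquad\beta=\delta\wedge\mu,$$
with the convention $D^0=0$.

**Lemma 6.** *If $\lambda=m$, then $\bar K$ has the scaling limit of Lemma 5 with $\alpha=\lambda$. It is asymptotically independent of $N$, and of the pair $(N,D^\delta)$ if $\delta=\lambda<\mu$.*

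*Proof.* Fix $\theta_1\in(J,\gamma)$ and let $\mathcal R=\{(j,s):j\le\theta_1s\}$. Let $K^\pm$ be minus systems of rate $\lambda$ started from $\pm k$. Drive them by the input clock of the MT, its hole rings inside $\mathcal R$, and fresh rings outside $\mathcal R$. We claim that $K^-\le K\le K^+$ at all times, with probability tending to one as $k\to\infty$.

Fix $\eta>0$ with $J<\theta_1(1-\eta)$, and then a small $\varepsilon>0$. By (9) and Lemma 5, with probability tending to one a first violation can occur only at a time $t\ge k/\varepsilon^2$. Using also (7) and (10), all three systems then satisfy
$$|K(s)-Js|\le\varepsilon t,\qquad H_j(s)\ge\varphi_\lambda(j,s)-\varepsilon t$$
for all $s\le t$ and all present holes $j\le\theta_1t$.

Consider the backward path in (P3). During $[(1-\eta)t,t]$ it lies in $\mathcal R$, away from the tip. If it spanned this whole interval, its label would increase by at most $J\eta t+O(\varepsilon t)$. Since $J<\theta$, (5) would give
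$$H_{K+1}(t-)\ge Jt+c\eta t-O(\varepsilon t)>K(t),$$
which is impossible. So the path starts at the minus end within the interval, and (P3) proves the claim.

Take $k=\lfloor n^{1/4}\rfloor$. The processes $K^\pm-Jt$ are ordered with probability tending to one and have the same scaling limit. They therefore differ by $o(\sqrt n)$, and $K=K^++o(\sqrt n)$.

By construction, $K^+$ is independent of $N$, of clock $*$ and of the MT rings outside $\mathcal R$. If $\delta<\mu$, Lemma 4 shows that backward paths from $*$ in the plus system avoid $\mathcal R$ after time $n^{0.4}$. Up to $O(n^{0.4})$, $D^\delta(t)$ is therefore the least cost of a path from $(*,0)$ to $(*,t)$ that avoids $\mathcal R$. This cost and $N$ are jointly independent of $K^+$. ∎

When $\lambda=m$, put
$$a=\frac{\theta-\gamma}{\theta-J},\qquad U_-(t)=\frac{\bar K(at)}{1-m}.$$
By Lemma 6, $U_-$ has a Brownian scaling limit with variance $\kappa(m)$.

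**Upper bound for $m=\delta<\mu$.** By Theorem 2, $L\ge n^{0.35}$ after time $n^{0.36}$. So (6) gives
$$U(t)\le U(s)+U_+(t)-U_+(s)+o(\sqrt n)\qquad(s\le t). \tag{13}$$

**Upper bound for $m=\mu$.** Times $t\le n^{0.44}$ are negligible. Otherwise apply Lemma 2 on $[n^{0.44},t]$ to
$$\Gamma(s)=\theta N(s)/\gamma-n^{0.2}\sqrt{g(s)}-n^{0.42}.$$
The path stays below $N$ because $\theta\le\gamma$. It stays above $K$ because $\pi(s)=\theta s+o(s)$ and $J_0\le\frac14<\theta$. By (P1) and $D\le H_\pi$,
$$U(t)\le O(n^{0.45}). \tag{14}$$

**Upper bound for $m=\lambda<\mu$.** We may assume $t\ge n^{0.48}$. Put $\Gamma(s)=N(t)-\theta(t-s)$, and let $u$ be the last time before $t$ with $\Gamma(u)\le K(u)+n^{0.47}$. Since $J<\gamma<\theta$, this time exists, $t-u\ge ct$, and $u=at+o(n)$.

The path of Lemma 2 on $[u,t]$ stays above $K$. For $s-u\le n^{0.55}$ this holds because it is within $o(n^{0.47})$ of $\Gamma$. For later $s$ it holds because $\Gamma-K\ge(\theta-J)(s-u)-O(n^{0.51})$. Since $\theta>\gamma$, the path also stays below $N$ until time $t-n^{0.44}$. Applying (P1) up to that time gives
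$$U(t)\le\frac{\bar K(u)}{1-m}+O(n^{0.47})=U_-(t)+o(\sqrt n). \tag{15}$$

**Lower bound.** Let $s$ be the earliest time at which the backward path from $(*,t)$ is at $*$. By (P1) in the plus system,
$$U(t)\ge U(s)+U_+(t)-U_+(s). \tag{16}$$
Let the initial bulk piece start at time $u\ge0$ and have excess $e$ for $\rho=m$. Then $U(s)\ge\bar K(u)/(1-m)+e-O(1)$. There are three cases.

- Suppose $\lambda=m$. The lag of the piece is $(\theta-J)(as-u)+O(n^{0.51})$. By (5), either $|u-as|\le n^{0.8}$ or $e\ge cn^{0.6}$. In both cases $U(s)\ge U_-(s)-o(\sqrt n)$.
- Suppose $\lambda>m=\mu$. Then $J_0>J$, so $\bar K$ is bounded below and $U(s)\ge-O(E)$.
- Suppose $m=\delta<\min\{\lambda,\mu\}$. Choose $\rho\in(m,\mu)$ with $J(\rho)<J_0$. Lemma 1 gives $D(s)\ge\varphi_\rho(N(s),s)-O(E)$, so $U(s)\ge cs-O(E)$.

**Conclusion.** Combining these bounds with (13)–(16), we find, up to $o(\sqrt n)$,
$$U(t)=\begin{cases}0& m=\mu,\\ U_+(t)& \delta<\min\{\lambda,\mu\},\\ U_-(t)& \lambda<\min\{\delta,\mu\},\\ \inf_{s\le t}\,[U_-(s)+U_+(t)-U_+(s)]& \lambda=\delta<\mu.\end{cases}$$
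The first line uses $\kappa(\mu)=0$. In the third line $U_+$ has the positive drift $d(\beta)-d(m)$, so only $t-s=o(n)$ matters in (16).

Theorem 3 now follows from (12), Lemmas 3 and 6, and the identity $\gamma/(1-m)^2+\kappa(m)=\sigma^2$. ∎

## Appendix E. Proof of the critical limit

By Theorem 1 we may assume $\delta<\lambda$. Then $\gamma=J(\delta)$ and $\delta<\mu<1-\delta$. By Lemma 3, the process $Y=N-D^\delta$ has scaling limit $\sqrt{2\delta}\,B$.

**Step 1: the density near the tip.** We use an expansion of the kind that underlies random walk representations of the open exclusion process [23]. Write $X_1=1+\mathsf d$ and $X_0=1+\mathsf e$. Then
$$\mathsf{de}=1,\qquad\langle W|\mathsf e=(\lambda^{-1}-1)\langle W|,\qquad\mathsf d|V\rangle=b|V\rangle,\quad b=\delta^{-1}-1 .$$
Choose $\lambda'\in(\delta,\lambda\wedge\frac12)$ and put $a'=1/\lambda'-1$, so that $a'\ge|\lambda^{-1}-1|$.

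Every word in $\mathsf d,\mathsf e$ can be cut into a prefix that reduces to $\mathsf e^i$ and a suffix that reduces to $\mathsf d^j$. Its value is at most $a'^ib^j$. This number results from substituting $(\mathsf e,\mathsf d)=(a',1/a')$ before the cut and $(1/b,b)$ after it. Summing over all cuts and all words gives
$$F(\tau)\le\sum_{k=0}^L\Big(\frac{\gamma}{J(\lambda')}\Big)^k\nu_k(\tau). \tag{17}$$
Here $\nu_k$ is the product measure with density $\lambda'$ on the first $k$ sites and $1-\delta$ on the rest.

Call a configuration with $n^{0.4}\le L\le n$ *bad* if, for some $0\le i\le n^{0.38}$, hole $N-i$ is absent or $H_{N-i}-D<i\mu/(1-\mu)-E$. Since $\gamma<J(\lambda')$ and $1-\delta>\mu$, (17) gives $F(\text{bad})\le e^{-n^c}$ for large $n$.

The initial law is bounded by the stationary measure $F$, and hence so is the law at every time. The jump rates out of bad configurations are $O(n)$. So w.o.p. no bad configuration occurs before time $n$. Also $L\le N(n)\le n$ w.o.p.

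**Step 2: away from zero, $L$ follows $Y$.** Suppose $L\ge n^{0.4}$ on $[s,t]$, and put $h=n^{0.37}$. Let $t'$ be the earliest time in $[s,t]$ at which the backward path of the MT from $(*,t)$ is at $*$. We show that $t'<s+h$.

Suppose not. Each backward step in the bulk requires a ring of the current hole, so w.o.p. there are at most $2h$ such steps in any time $h$. By Step 1, the path does not reach the minus end during $[t'-h,t']$. At time $t'-h$ it is at a hole $N(t'-h)-i$ with $i\le2h$. Step 1 and Lemma 1 then give
$$D(t')-D(t'-h)\ge d(\mu)h-O(E),$$
which contradicts (6).

Thus $t'<s+h$, and (P1) in the plus system gives $D(t)-D(s)\ge D^\delta(t)-D^\delta(s)-O(h)$. Together with (6), this yields
$$L(t)-L(s)=Y(t)-Y(s)+O(n^{0.37}). \tag{18}$$

**Step 3: escape from small lengths.** Let $\Theta_i$ be the largest mean time to reach length $2^{i+1}$ from a configuration of length $2^i$. It is finite, because only finitely many states are involved.

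Apply (6) with $n=2^{2.1i}$, together with the scaling limit of $Y$. For large $i$ we obtain two facts, uniformly in the configuration:

- The length leaves $(2^{i-1},2^{i+1})$ within time $4^i$ with probability bounded below. So the mean exit time is $O(4^i)$.
- From length $2^i$, it leaves through the top with probability at least $\frac14$, the Brownian value being $\frac13$.

Hence $\Theta_i\le C4^i+\frac34(\Theta_{i-1}+\Theta_i)$, which implies $\Theta_i=O(4^i)$. The mean time to reach any length $M$ from below is therefore $O(M^2)$.

**Step 4: the limit.** Fix $\varepsilon>0$. Split the trajectory into *recoveries*, which end when $L=\lceil\varepsilon\sqrt n\rceil$, and *descents*, which end when $L<n^{0.4}$. Start a fresh plus system at the beginning of each descent.

By (18) and the strong Markov property, the rescaled descents converge to independent Brownian motions of variance $2\delta$, run from $\varepsilon$ until they hit $0$. Their concatenation is within $\varepsilon$ of a reflected Brownian motion.

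The first $\lceil\varepsilon^{-3/2}\rceil$ limiting descents cover the time interval $[0,1]$ with probability tending to one as $\varepsilon\to0$. By Step 3, the corresponding recoveries have total mean rescaled duration $O(\varepsilon^{1/2})$. During them $L\le\lceil\varepsilon\sqrt n\rceil$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves Theorem 4. ∎
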